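\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\cs}{\mathbb{C}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}

\title[Closed $\lambda$-terms]
{The generating function of closed $\lambda$-terms is differentially transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\lambda$-term is \emph{closed} if it has no free variable. When terms are written with de Bruijn indices and counted by their length, arbitrary terms have an algebraic generating function. That of closed terms is only known as an infinitely nested radical. Its coefficients grow like those of an algebraic series, so that their asymptotic behaviour does not reveal its nature.

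We prove that this series satisfies no algebraic differential equation. In particular, the number of closed terms of size $n$ satisfies no linear recurrence with polynomial coefficients. The result holds for the natural size, for Tromp's binary $\lambda$-calculus, and for every size model of Gittenberger and Go\l\k{e}biewski. It also holds for closed normal forms, and the series counting closed terms and closed normal forms are differentially independent.

The proof iterates the functional equation on the second sheet of the series. There, a resonance produces infinitely many branches, which are too close to one another to solve a common differential equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting $\lambda$-terms}

In de Bruijn's notation~\cite{debruijn}, a $\lambda$-term is either an \emph{index} $n\in\{0,1,2,\ldots\}$, or an \emph{abstraction} $\lambda T$, or an \emph{application} $T_1T_2$. It is thus a unary-binary tree with integers on its leaves. The term is \emph{closed} if each leaf labelled $n$ has more than $n$ unary ancestors. Closed terms are the programs of the $\lambda$-calculus, and their enumeration is motivated by algorithmic information theory and by the random generation of programs.

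Tromp~\cite{tromp} measured a term by the length of a binary encoding, and the resulting counting problem was studied by Grygiel and Lescanne~\cite{GL}. Bendkowski, Grygiel, Lescanne and Zaionc~\cite{BGLZ} considered the \emph{natural} size, which counts all symbols, indices being written in unary. Gittenberger and Go\l\k{e}biewski~\cite{GG} placed both notions in a four-parameter family.

In all these models, arbitrary terms form a context-free language, and their generating function is quadratic. Closedness is a global constraint, and to handle it one must keep track of an additional parameter. A term is \emph{$m$-open} if it becomes closed when $m$ abstractions are put in front of it. For the natural size, the generating functions $L_m(t)$ of $m$-open terms satisfy
\[
L_m=t\,\frac{1-t^m}{1-t}+tL_{m+1}+tL_m^2 .
\]
Solving these equations one after the other expresses the series $L_0=t^2+t^3+3t^4+6t^5+\cdots$ as an infinitely nested radical~\cite{GL,BGLZ}.

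The asymptotic side of the problem is well understood. Following the bounds of~\cite{GG}, Bodini, Gittenberger and Go\l\k{e}biewski~\cite{BGG} proved that the number of closed terms of size $n$ is equivalent to $C\rho^{-n}n^{-3/2}$, where $\rho$ is the radius of convergence for arbitrary terms. Bendkowski, Bodini and Dovgal~\cite{BBD} then developed a singularity analysis for infinite systems of this type, and obtained many limit laws.

Much less is known on the exact side. Does the nested radical hide a closed form? Is there at least a recurrence relation with polynomial coefficients, like the one given in~\cite{BGLZ} for arbitrary terms? Or a non-linear differential equation, like the one found in~\cite{BGJ} for \emph{linear} closed terms (with another notion of size)? As far as we know, even the transcendence of $L_0$ has not been established. The usual asymptotic obstructions are of no help, since $\rho$ is algebraic and the exponent $-3/2$ is typical of algebraic series. We answer all three questions negatively, in all models.

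\subsection{Definitions and main result}

A \emph{size model} consists of four non-negative integers $a,b,c,d$, with $b\ge1$, $c\ge 1$ and $a+d\ge1$. The size of a term is defined by
\[
|n|=a+bn,\qquad |\lambda T|=c+|T|,\qquad |T_1T_2|=d+|T_1|+|T_2| .
\]
The natural size is $(a,b,c,d)=(1,1,1,1)$, and Tromp's binary size is $(2,1,2,2)$. A term is a \emph{normal form} if it has no subterm of the form $(\lambda T_1)T_2$. We denote by $L_m(t)$ and $N_m(t)$ the generating functions of $m$-open terms and of $m$-open normal forms, counted by size. Throughout the paper,
\[
q=t^b,\qquad \tau=t^c,\qquad \alpha=\frac{t^{a+d}}{1-q},
\]
and
\[
\Delta(t)=(1-\tau)^2-4\alpha\quad\hbox{for terms},\qquad
\Delta(t)=1-\frac{4\alpha}{1-\tau}\quad\hbox{for normal forms}.
\]
In both cases $\Delta$ decreases from $1$ to $-\infty$ on $(0,1)$, with a negative derivative. Let $\rho$ be its zero in this interval.

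A series $S(t)$ is \emph{differentially algebraic} if $P(t,S,S',\ldots,S^{(n)})=0$ for some non-zero polynomial $P$, and \emph{differentially transcendental} otherwise. The first class contains algebraic series, and more generally D-finite series, that is, those whose coefficients satisfy a linear recurrence with polynomial coefficients~\cite{stanley}.

\begin{Theorem}\label{thm:main}
In every size model, and for every $m\ge0$, the series $L_m(t)$ and $N_m(t)$ are differentially transcendental.

More precisely, let $S$ be one of these series, let $\rho$ be the corresponding zero of $\Delta$, and let $\D$ be an open disk centered at $0$, of radius larger than $\rho$. Then there is no non-zero polynomial $P(t;y_0,\ldots,y_n)$ in the variables $y_i$, with coefficients holomorphic in $\D$, such that $P(t;S,S',\ldots,S^{(n)})=0$.
\end{Theorem}

\begin{Corollary}\label{cor:indep}
In every size model, the series $L_0$, the series $N_0$ and all their derivatives are algebraically independent over $\cs(t)$.
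\end{Corollary}

\subsection{Contents}

In Section~\ref{sec:eq} we write the two systems of equations as the iteration of a rational map of degree $2$, perturbed by a term of order $q^m$. This map has two finite fixed points. The combinatorial solution is the orbit that converges to the larger one, which is repelling.

When $t$ turns around $\rho$, the two fixed points are exchanged. In Section~\ref{sec:sheet} we follow the solution on this second sheet, towards a value $t_*$ at which the multiplier of the fixed point equals $q$. In Section~\ref{sec:branches} we use this resonance to change the sign of one radical, at an arbitrarily large depth $N$. This gives branches of the generating function that are exponentially close to the original one. Section~\ref{sec:nature} shows that no differential equation has such a family of solutions.

Two ingredients are classical. The series $W$ of Section~\ref{sec:sheet} is a variant of the linearizing functions of Koenigs and Poincar\'e (see~\cite{milnor}). The comparison of two close solutions of a differential equation by means of its separant goes back at least to Hurwitz~\cite{hurwitz}. We prove what we need in both cases.

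\section{Functional equations}\label{sec:eq}

\subsection{A perturbed iteration}

Terms and normal forms will be treated together. We set
\[
x_m=1-2t^dL_m,\qquad F(t,u,x)=\frac{x^2+4\alpha(1-u)+2\tau-1}{2\tau}
\]
for terms, and
\[
x_m=1-t^dN_m,\qquad F(t,u,x)=\frac1\tau\left(x+\frac{\alpha(1-u)}x+\tau-1\right)
\]
for normal forms. The unperturbed map is $f_t(x)=F(t,0,x)$. For $0<t<\rho$ it has two finite fixed points $R(t)>r(t)$. They are $\tau\pm\sqrt\Delta$ for terms, and $(1\pm\sqrt\Delta)/2$ for normal forms.

\begin{Lemma}\label{lem:eq}
For $m\ge0$,
\begin{equation}\label{rec}
x_{m+1}=F(t,q^m,x_m).
\end{equation}
The series $x_m$ converge for $|t|<\rho$, and $x_m\to R$ locally uniformly in this disk.
\end{Lemma}

\begin{proof}
An $m$-open term is an index smaller than $m$, or the abstraction of an $(m+1)$-open term, or the application of two $m$-open terms. With $D_m=t^a(1-q^m)/(1-q)$, this gives
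\[
L_m=D_m+\tau L_{m+1}+t^dL_m^2 .
\]
A normal form is either the abstraction of a normal form, or an index applied successively to a possibly empty sequence of normal forms. Hence
\[
N_m=\tau N_{m+1}+\frac{D_m}{1-t^dN_m}.
\]
Each of these equations is equivalent to~\eqref{rec}.

As $m$ grows, each coefficient of $1-x_m$ is non-negative, non-decreasing and eventually constant. The limit of $x_m$ is the fixed point of $f_t$ with constant term $1$, namely $R$. The series $1-R$ has non-negative coefficients and no singularity on $[0,\rho)$, so it converges for $|t|<\rho$ by Pringsheim's theorem. It dominates all the series $1-x_m$, and the last statement follows.
\end{proof}

\subsection{The resonance}

Let $\Lambda=f_t'(R)$ and $\mu=f_t'(r)$ be the multipliers of the fixed points. For terms,
\[
\Lambda=1+\frac{\sqrt\Delta}\tau,\qquad \mu=1-\frac{\sqrt\Delta}\tau,
\]
while for normal forms,
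\[
\Lambda=\frac{1-(1-\tau)r/R}\tau,\qquad \mu=\frac{1-(1-\tau)R/r}\tau .
\]
In both cases $\Lambda>1>\mu$ on $(0,\rho)$, and $\Lambda=\mu=1$ at $\rho$. In particular, $\Lambda$ is not constant.

\begin{Lemma}\label{lem:res}
The function $\mu-q$ has a unique zero $t_*$ in $(0,\rho)$. This zero is simple, and $\mu>q$ on $(t_*,\rho]$.
\end{Lemma}

\begin{proof}
For normal forms, $\mu-q$ is the product of a positive function by
\[
\frac{1-\tau q}{1-\tau}-\frac{1+\sqrt\Delta}{1-\sqrt\Delta}.
\]
The first fraction is the slope, between $\tau$ and $1$, of the convex function $x\mapsto x^{1+b/c}$. It is thus larger than $1$ and increases with $t$. The second one decreases from $+\infty$ to $1$, with a negative derivative. The result follows.

For terms, consider $\phi=\tau(\mu-q)=\tau(1-q)-\sqrt\Delta$. We have $\phi(0)<0<\phi(\rho)$, so it suffices to prove that $\phi'>0$ at every zero of $\phi$. At such a point,
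\[
\tau(1-q)=\sqrt\Delta<1-\tau .
\]
We claim that $bq\le c$. This is clear if $b\le c$. If $k=b/c>1$, then $1-q=1-\tau^k\ge k\tau^{k-1}(1-\tau)$, and the above inequality gives $kq<1$. Moreover, $-t\Delta'/2\ge c\tau(1-\tau)$. Therefore
\[
t\phi'=c\tau(1-q)-b\tau q-\frac{t\Delta'}{2\sqrt\Delta}>c\tau(1-q)+\tau(c-bq)>0. \qedhere
\]
\end{proof}

For the natural size, $\rho\simeq0.296$ and $t_*\simeq0.288$.

\subsection{The map at the resonance}

We write $f$, $R_*$ and $r_*$ for $f_t$, $R(t)$ and $r(t)$ taken at $t=t_*$. The fixed point $r_*$ is attracting, with multiplier $t_*^b\in(0,1)$. Its \emph{basin} is the open set of points whose orbit under $f$ converges to $r_*$. Let $\tilde r_*$ be the other preimage of $r_*$. It equals $-r_*$ for terms and $\alpha/r_*$ for normal forms. Finally, let $\HH$ be the upper half-plane, and $\Omega=\cs\setminus(-\infty,r_*]$. Exponents on maps denote iterates.

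\begin{Lemma}\label{lem:dyn}
The following properties hold.
\begin{enumerate}
\item The interval $[\tilde r_*,R_*)$ lies in the basin of $r_*$.
\item The map $f$ has a holomorphic inverse branch $g:\Omega\to\Omega$, which preserves $\HH$ and $(r_*,\infty)$, and fixes $R_*$. Its iterates converge to $R_*$, locally uniformly in $\Omega$. The restriction of $g$ to $\HH$ extends holomorphically to a neighbourhood of $\tilde r_*$, with values in $\HH$.
\item For $t\in[t_*,\rho)$ and $u\in[0,1)$, the map $F(t,u,\cdot)$ has a positive derivative on $[r(t),\infty)$, and every point of this interval has a unique preimage in it.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $f$ is strictly convex on $\rs$ (for terms) or on $(0,\infty)$ (for normal forms). It has there a critical point $x_c$, equal to $0$ or $\sqrt\alpha$ respectively. As $f'(r_*)>0$, we have $\tilde r_*<x_c<r_*$. By convexity, $f(x)>x$ to the left of $r_*$, and $f(x)<x$ on $(r_*,R_*)$. In particular,
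\begin{equation}\label{order}
\tilde r_*<x_c<f(x_c)<r_* .
\end{equation}
The map $f$ is increasing on $[x_c,R_*)$, so that every orbit starting in this interval converges monotonically to $r_*$. Since $f([\tilde r_*,x_c])=[f(x_c),r_*]$, this proves (1).

For terms, we take $g(x)=\sqrt{2\tau(x-f(x_c))}$, with the principal square root. For normal forms, $g(x)$ is the root $z$ of $z+\alpha/z=\tau x+1-\tau$ such that $|z|>\sqrt\alpha$. It is defined as soon as $\tau x+1-\tau\notin[-2\sqrt\alpha,2\sqrt\alpha]$. In both cases, $g$ is holomorphic outside a real cut whose right endpoint is $f(x_c)$. It preserves both half-planes and the interval $(r_*,\infty)$. Now $\Omega$ is conformally equivalent to a disk, and $g'(R_*)=1/\Lambda(t_*)<1$. The convergence of the iterates thus follows from the Schwarz lemma. By~\eqref{order}, and because $\tilde r_*>0$ for normal forms, the point $\tilde r_*$ lies on the cut and is not one of its endpoints. Its two preimages are therefore simple and non-real. This proves (2).

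Finally, for $x\ge r(t)$ we have $\partial_xF(t,u,x)\ge\mu\ge q>0$. As $F(t,u,r)\le f_t(r)=r$, Property~(3) follows.
\end{proof}

\section{The second sheet}\label{sec:sheet}

From now on, we fix a disk $\D$ as in Theorem~\ref{thm:main}. We may assume that its radius is less than $1$.

Let us specify what we mean by a branch. Take a connected open set $V\subset\cs$, a non-constant holomorphic map $T:V\to\D$, and a holomorphic function $z$ on $V$. At each point of $V$ where $T'\neq0$, the function $z$ defines a germ in the variable $t=T(\cdot)$. Two germs are \emph{linked} if they come from the same triple $(V,T,z)$. A \emph{branch} of $x_M$ is a germ that is joined to a germ of the series $x_M$ by a finite chain of links. The derivation $d/dt$ acts on meromorphic functions on $V$. Hence, by the identity theorem, \emph{a polynomial differential equation with coefficients holomorphic in $\D$ that holds for $x_M$ holds for all its branches.}

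In order to turn around $\rho$, we use $s=\pm\sqrt\Delta$ as a parameter. For $s\in(-1,1)$, let $t(s)\in(0,\rho]$ be the solution of $\Delta(t)=s^2$. This is an even real-analytic function. Let
\[
p(s)=\tau+s\quad\hbox{for terms},\qquad p(s)=\frac{1+s}2\quad\hbox{for normal forms}.
\]
Thus $p=R$ for $s\ge0$, and $p=r$ for $s\le0$. Define
\[
\nu(s)=\partial_xF(t,0,p),\qquad \beta(s)=-\partial_uF(t,0,p),\qquad \eps(s)=\frac{\nu-q}\beta,
\]
and $s_*=-\sqrt{\Delta(t_*)}$. The function $\beta$ equals $2\alpha/\tau$ or $\alpha/(\tau p)$, and is positive. By Lemma~\ref{lem:res}, the function $\eps$ is positive on $(s_*,1)$ and has a simple zero at $s_*$.

We look for orbits of~\eqref{rec} that are power series in $u=q^m$. The coefficient of $u$ has a pole at the resonance. The next lemma shows that this pole is absorbed, at all orders, by the change of variable $u=\eps v$.

\begin{Lemma}\label{lem:W}
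There exists a function $W(s,v)=p(s)+v+O(v^2)$, holomorphic in a neighbourhood of $[s_*,1)\times\{0\}$ and real for real arguments, such that
\begin{equation}\label{eqW}
W(s,qv)=F\bigl(t,\eps v,W(s,v)\bigr).
\end{equation}
In particular, the sequence $W(s,q^m/\eps)$ satisfies~\eqref{rec} for all $m$ such that $|q^m/\eps|$ is small enough.
\end{Lemma}

\begin{proof}
Write $W=p+w$. We have
\[
F(t,\eps v,p+w)=p+\nu w-(\nu-q)v+E(s,v,w),
\]
where $E$ is holomorphic and only contains terms of degree at least $2$ in $(v,w)$. For $w=v+\sum_{k\ge2}w_kv^k$, the linear terms of~\eqref{eqW} agree, and the other terms give
\[
(q^k-\nu)\,w_k=[v^k]\,E(s,v,w),\qquad k\ge2 .
\]
The right-hand side only involves $w_2,\ldots,w_{k-1}$. On $[s_*,1)$ we have $\nu\ge q>q^2$. Hence each point of this interval has a complex neighbourhood in which $|q^k-\nu|\ge\gamma$ for all $k\ge2$, for some $\gamma>0$. The coefficients $w_k$ are thus uniquely determined, holomorphic in $s$, and real for real $s$.

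In a smaller neighbourhood, Cauchy's inequalities provide a convergent majorant series $\hat E(v,w)$ of $E$, independent of $s$, with no term of degree less than $2$. By induction on $k$, the series $w$ is majorized by the solution of $\hat w=v+\hat E(v,\hat w)/\gamma$. The latter converges, by the implicit function theorem.
\end{proof}

\begin{Proposition}\label{prop:sheet}
Let $t_0\in(t_*,\rho)$ and $s_0=\sqrt{\Delta(t_0)}$. For $M$ large enough, the germ at $t_0$ defined by $W(s,q^M/\eps)$, for $s$ near $-s_0$, is a branch of $x_M$.
\end{Proposition}

\begin{proof}
The function $\eps$ does not vanish on $[-s_0,s_0]$. For $m$ large, the functions $\hat x_m=W(s,q^m/\eps)$ are therefore holomorphic in a common connected neighbourhood of this segment, and satisfy~\eqref{rec}. It suffices to prove that $\hat x_M=x_M$ near $s_0$.

In a small disk centered at $s_0$, both sequences $x_m$ and $\hat x_m$ converge uniformly to $R$, and $|\Lambda|$ is bounded below by a constant larger than $1$. For $M$ large and $m\ge M$, the recurrence thus gives $|\hat x_{m+1}-x_{m+1}|\ge|\hat x_m-x_m|$. As this difference tends to $0$, it vanishes for all $m\ge M$.
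\end{proof}

In the rest of the paper, $t$ remains close to $t_*$. We write $W(t,v)$ and $\eps(t)$ for the determinations that correspond to $s$ close to $s_*$. Thus $W(t,0)=r(t)$, and $\eps(t)$ has a simple zero at $t_*$ and is positive to the right of it.

\section{Infinitely many branches}\label{sec:branches}

We now construct orbits $z_M,z_{M+1},\ldots$ of~\eqref{rec} of a third type. They stay close to $R$ for a long time, pass near $\tilde r_*$ at time $N$, and then converge to $r$. The point is that they all lie on the Riemann surface of the combinatorial solution.

\begin{Proposition}\label{prop:branches}
There exists an open disk $U_0\subset\{|t|<\rho\}$, on which $\Lambda$ is holomorphic and non-zero, such that the following holds for every large enough $M$. For all large $N$, the series $x_M$ has a branch of the form $x_M+\delta_N$, where $\delta_N$ is holomorphic and nowhere zero in $U_0$. As $N\to\infty$,
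\begin{equation}\label{estimates}
\delta_N=O(\kappa^N)\quad\hbox{for some }\kappa<1,\qquad\hbox{and}\qquad
\frac1N\,\frac{\delta_N'}{\delta_N}\longrightarrow-\frac{\Lambda'}\Lambda,
\end{equation}
locally uniformly in $U_0$.
\end{Proposition}

\begin{proof}
We start from the branch of Proposition~\ref{prop:sheet}, and continue it in three stages. First $t$ approaches $t_*$, until $z_N$ has moved away from $r$. Then $z_N$ travels to the vicinity of $\tilde r_*$, while $t$ stays exponentially close to $t_*$. Finally $t$ returns to its initial position. We begin with a number of choices, none of which depends on $N$.

\step{Three disks and a path.}
Choose a small closed disk $B_R\subset\Omega$, centered at $R_*$, in the neighbourhood of which $f$ is injective and $|g'|<1$. Choose a small closed disk $\tilde B$, centered at $\tilde r_*$, in the neighbourhood of which $f$ is injective and the extension of $g|_\HH$ given by Lemma~\ref{lem:dyn} is defined.

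Then choose $\eta>0$, and an open disk $B$ centered at $r_*$, so small that for $(t,u)$ close to $(t_*,0)$:
\begin{itemize}
\item[--] the map $W(t,\cdot)$ is holomorphic and injective on $\{|v|<\eta\}$, and its image contains $B$; we denote its inverse by $h(t,\cdot)$;
\item[--] each point $x$ of this image has a unique preimage $\tilde G(t,u,x)$ in $\tilde B$ under $F(t,u,\cdot)$, and $\tilde G$ is holomorphic.
\end{itemize}
Note that $h(t,x)$ vanishes only at $x=r(t)$, and has the sign of $x-r(t)$ for real arguments.

By Lemma~\ref{lem:dyn}(1), the basin of $r_*$ is a neighbourhood of $[\tilde r_*,R_*)$. The iterated preimages of $r_*$ form a countable set, which does not meet $(r_*,R_*)$. Hence there is a path $\Gamma$ in the basin which avoids this set, starts from a point $y_0\in B\cap(r_*,R_*)$, then remains in $\HH$, and ends at an interior point $y_1$ of $\tilde B$ such that $f(y_1)\in B$. On $\Gamma\cup\tilde B$ we use the determination of $g$ inherited from $\HH$, which takes its values in $\Omega$. By compactness and Lemma~\ref{lem:dyn}, there exists $K\ge1$ such that
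\begin{equation}\label{defK}
f^K(\Gamma)\subset B\setminus\{r_*\}\qquad\hbox{and}\qquad g^K(\Gamma\cup\tilde B)\subset\operatorname{int}B_R .
\end{equation}

\step{Perturbed iterates.}
On every compact set where we use $g$, the implicit function theorem extends it to a holomorphic inverse branch $G(t,u,\cdot)$ of $F(t,u,\cdot)$, for $(t,u)$ close to $(t_*,0)$. The conditions~\eqref{defK} are open, and involve a bounded number of iterations. Consequently, we can find a closed disk $U\subset\{0<|t|<\rho\}$ centered at $t_*$, a connected neighbourhood $V$ of $\Gamma$, and constants $\kappa<1$ and $M_0$, such that $\eps$ has no zero in $U$ other than $t_*$, and the following properties hold for $t\in U$.
\begin{itemize}
\item[(A)] For $j\ge M_0$, the map $G(t,q^j,\cdot)$ sends $B_R$ into itself, with Lipschitz constant $\kappa$. Moreover $x_j(t)\in B_R$ and $x_j=G(t,q^j,x_{j+1})$. (Here we use Lemma~\ref{lem:eq}.)
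\item[(B)] For $M\ge M_0$, for $N$ large and $y\in V\cup\tilde B$, the backward orbit
\[
z_N=y,\qquad z_j=G(t,q^j,z_{j+1})\quad\hbox{for }M\le j<N,
\]
is well defined, holomorphic in $(t,y)$, and lies in $B_R$ for $j\le N-K$. We write $z_M=Z_N(t,y)$. If $t$ is real, and $y$ is real and close to $y_0$, then all the $z_j$ are real and larger than $r(t)$.
\item[(C)] For $N$ large and $y\in V$, let $Y_N(t,y)$ be the term $z_{N+K}$ obtained from $z_N=y$ by applying~\eqref{rec} $K$ times. Then $Y_N(t,y)$ and $F(t,q^N,y_1)$ lie in $B$. Their images by $h(t,\cdot)$, as well as $h(t,y_0)$, are bounded away from $0$, uniformly in $t$, $y$ and $N$.
\end{itemize}

Fix a real $t_0>t_*$ in the interior of $U$, and an open disk $U_0$ centered at $t_0$ whose closure lies in $\operatorname{int}U\setminus\{t_*\}$. Let $M\ge M_0$ be so large that Proposition~\ref{prop:sheet} applies, and $q^M/\eps<\eta$ at $t_0$. From now on $M$ is fixed and $N$ is large. We write $v_j(t)=q^j/\eps(t)$.

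\step{First stage: approaching the resonance.}
On $(t_*,t_0]$, the functions $v_N(t)$ and $h(t,y_0)$ are positive. The first one is smaller than the second at $t_0$, and tends to infinity at $t_*$. Let $t_1$ be the largest point of this interval at which they coincide. Then $0<v_N<\eta$ on $[t_1,t_0]$.

On this segment, set $z_j=W(t,v_j)$ for $j\ge N$. These numbers are larger than $r(t)$. For $j=N-1,\ldots,M$, let $z_j$ be the preimage of $z_{j+1}$ under $F(t,q^j,\cdot)$ given by Lemma~\ref{lem:dyn}(3). All these functions are real-analytic on $[t_1,t_0]$.

Near $t_0$, the numbers $W(t,v_j)$, for $j\ge M$, are also larger than $r(t)$ and satisfy~\eqref{rec}. By uniqueness of the preimages, $z_M=W(t,v_M)$ near $t_0$, and this is a branch of $x_M$ by Proposition~\ref{prop:sheet}. At the other end, $z_N(t_1)=y_0$. By (B) and the same uniqueness, $z_M=Z_N(t,z_N)$ near $t_1$. Hence the germ of
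\begin{equation}\label{germ1}
Z_N\bigl(t,W(t,v_N)\bigr)
\end{equation}
at $t_1$ is a branch of $x_M$.

\step{Second stage: following $\Gamma$.}
We now take $y=z_N$ as a parameter, and determine $t$ by the condition $z_{N+K}=W(t,v_{N+K})$. This condition reads
\begin{equation}\label{eqT}
\eps(t)=\frac{q^{N+K}}{h\bigl(t,Y_N(t,y)\bigr)} .
\end{equation}
By (C), the right-hand side is holomorphic, and tends to $0$ uniformly on $U\times V$ as $N$ grows. The left-hand side has a single zero in $U$, which is simple. By Rouch\'e's theorem, for $N$ large and each $y\in V$, Equation~\eqref{eqT} has a unique solution $t=T(y)$ in $U$. It is simple, and thus holomorphic in $y$.

For $t$ near $t_1$ and $y=W(t,v_N)$, Equation~\eqref{eqW} gives $Y_N(t,y)=W(t,v_{N+K})$, so that~\eqref{eqT} holds. That is, $T(W(t,v_N))=t$. In particular $T'(y_0)\ne0$, and the germ defined at $y_0$ by the triple
\begin{equation}\label{triple}
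\bigl(V,\ T,\ y\mapsto Z_N(T(y),y)\bigr)
\end{equation}
is~\eqref{germ1}. All germs defined by this triple are therefore branches of $x_M$.

\step{Third stage: leaving the resonance.}
Consider the open set
\[
U_N=\bigl\{t\in\operatorname{int}U:\ |q^{N+1}|<\eta\,|\eps(t)|\bigr\}.
\]
For $N$ large, it contains a fixed annulus which has $\partial U$ as its outer boundary and contains $U_0$. By the maximum principle, applied to $\eps/q^{N+1}$, no component of $U_N$ is relatively compact in $\operatorname{int}U$. Hence every component meets this annulus, and $U_N$ is connected. On $U_N$, define the holomorphic functions
\begin{equation}\label{germ3}
\tilde y(t)=\tilde G\bigl(t,q^N,W(t,v_{N+1})\bigr)\in\tilde B\qquad\hbox{and}\qquad Z_N(t,\tilde y(t)).
\end{equation}
By (C) and Rouch\'e's theorem again, there exists $t_2\in\operatorname{int}U$ at which
\[
\eps(t)=\frac{q^{N+1}}{h\bigl(t,F(t,q^N,y_1)\bigr)}.
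\]
At this point $|v_{N+1}|<\eta$ and $W(t,v_{N+1})=F(t,q^N,y_1)$. Thus $t_2\in U_N$ and $\tilde y(t_2)=y_1$. For $t$ near $t_2$, the point $\tilde y(t)$ lies in $V$, and $Y_N(t,\tilde y(t))=W(t,v_{N+K})$ by~\eqref{eqW}. As before, this gives $T(\tilde y(t))=t$. So the germ of $Z_N(t,\tilde y(t))$ at $t_2$ is the germ defined by~\eqref{triple} at $y_1$.

Since $U_N$ is connected, $Z_N(t,\tilde y(t))$ is a branch of $x_M$ on $U_0$. We set
\[
\delta_N(t)=Z_N(t,\tilde y(t))-x_M(t).
\]

\step{Comparison with the combinatorial solution.}
Let $t\in U_0$, and let $z_N=\tilde y(t),z_{N-1},\ldots,z_M$ be the backward orbit of (B). By (A),
\begin{equation}\label{contract}
|z_j-x_j|\le\kappa^{N-K-j}\operatorname{diam}B_R\qquad\hbox{for }M\le j\le N-K .
\end{equation}
The case $j=M$ is the first estimate of~\eqref{estimates}.

For $M\le j<N-K$, let $Q_j(t)$ be the divided difference of $F(t,q^j,\cdot)$ at the points $z_j$ and $x_j$. That is,
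\[
Q_j=\frac{z_j+x_j}{2\tau}\quad\hbox{for terms},\qquad
Q_j=\frac1\tau\left(1-\frac{\alpha(1-q^j)}{z_jx_j}\right)\quad\hbox{for normal forms}.
\]
These functions are holomorphic, and $|Q_j|\ge1/\kappa$ by (A). Likewise $|\Lambda|\ge1/\kappa$. We have
\begin{equation}\label{product}
\delta_N=(z_{N-K}-x_{N-K})\prod_{j=M}^{N-K-1}\frac1{Q_j}.
\end{equation}

As $N\to\infty$, the function $v_{N+1}$ tends to $0$ uniformly on $U_0$. By~\eqref{germ3}, the function $z_{N-K}$ thus converges uniformly to a holomorphic function $z$ such that $f_t^{K+1}(z)=r$. Since $R$ is a fixed point distinct from $r$, the function $z-R$ has no zero. It is the limit of the first factor of~\eqref{product}. Upon shrinking $U_0$, it follows that $\delta_N$ has no zero for $N$ large, and that the logarithmic derivative of this first factor remains bounded.

Finally, with suprema taken over $U_0$, we derive from~\eqref{contract} that
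\[
\sup|Q_j-\Lambda|=O\left(\sup|x_j-R|+\sup|q|^j+\kappa^{N-K-j}\right).
\]
By Lemma~\ref{lem:eq}, the sum of these bounds over $j$ is $o(N)$. Cauchy's inequality then gives
\[
\sum_{j=M}^{N-K-1}\frac{Q_j'}{Q_j}=N\,\frac{\Lambda'}\Lambda+o(N),
\]
locally uniformly in $U_0$. Combined with~\eqref{product}, this is the second estimate of~\eqref{estimates}.
\end{proof}

\section{Nature of the generating functions}\label{sec:nature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K$ be the field of meromorphic functions on $\D$. Assume that $S$, which is $L_m$ or $N_m$, satisfies a non-trivial equation of the type described in the theorem. Then $S$ and its derivatives generate a field of finite transcendence degree over $\mathcal K$. By~\eqref{rec}, this field contains $x_M$ and its derivatives for every $M\ge m$. Take $M$ so large that Proposition~\ref{prop:branches} applies, and write $x=x_M$. There exists a non-zero polynomial $P$, with coefficients holomorphic in $\D$, such that
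\[
P(t;x,x',\ldots,x^{(n)})=0 .
\]
We choose it with $n$ minimal, and then with minimal degree in $y_n$. By minimality, the separant
\[
\Sigma(t)=\frac{\partial P}{\partial y_n}(t;x,x',\ldots,x^{(n)})
\]
is not identically zero.

The same equation holds for the branches $x+\delta_N$ of Proposition~\ref{prop:branches}. Let $\ell=-\Lambda'/\Lambda$. The functions $\delta_N'/(N\delta_N)$ converge to $\ell$ locally uniformly, and so their derivatives converge as well. By induction on $k$,
\begin{equation}\label{derivatives}
\frac{\delta_N^{(k)}}{N^k\,\delta_N}\longrightarrow\ell^k\qquad\hbox{for all }k\ge0 .
\end{equation}
Fix $t\in U_0$, and subtract the equations satisfied by $x+\delta_N$ and $x$. Taylor's formula and~\eqref{derivatives} give
\[
0=\sum_{k=0}^n\frac{\partial P}{\partial y_k}(t;x,\ldots,x^{(n)})\,\delta_N^{(k)}+O\bigl(N^{2n}|\delta_N|^2\bigr).
\]
Divide by $N^n\delta_N$, and let $N$ tend to infinity. The error term disappears because $\delta_N=O(\kappa^N)$, and so do the terms with $k<n$. We are left with
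\[
\Sigma(t)\,\ell(t)^n=0\qquad\hbox{for all }t\in U_0 .
\]
But $\Sigma$ is not identically zero, and neither is $\ell$, since $\Lambda$ is not constant. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Let $\rho_L$ and $\rho_N$ be the values of $\rho$ for terms and for normal forms. At $\rho_L$ we have $4\alpha=(1-\tau)^2<1-\tau$, so that $\rho_L<\rho_N$.

Consider a polynomial relation between $t$ and the derivatives of $L_0$ and $N_0$. We view it as a differential equation for $L_0$, whose coefficients are differential polynomials in $N_0$. By Lemma~\ref{lem:eq}, these coefficients are holomorphic for $|t|<\rho_N$. By Theorem~\ref{thm:main} applied to $L_0$, they all vanish. By Theorem~\ref{thm:main} applied to $N_0$, they vanish as differential polynomials, and the relation is trivial.
\end{proof}

\noindent{\bf Remark.} By induction, the same argument applies to any finite family of series $L_m$ and $N_m$, taken in possibly different size models, provided the corresponding values of $\rho$ are distinct.

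\section{Some questions and perspectives}

Theorem~\ref{thm:main} excludes any description of closed terms that leads to a finite system of algebraic or differential equations. In contrast, bounding the indices makes the system of Lemma~\ref{lem:eq} finite, and its solution algebraic. These algebraic series converge to $L_0$. It would be interesting to know their Galois groups.

Our branches are obtained after turning around $\rho$, and say little about the first sheet. How far can $L_0$ be continued there, and does it have a natural boundary? We do not know either whether the constant $C$ in the estimate $C\rho^{-n}n^{-3/2}$ of~\cite{BGG} is transcendental.

Finally, the explicit form of $F$ is used mainly in Section~\ref{sec:eq}. The rest of the argument relies on two fixed points that merge, on a resonance at the attracting one, and on a path leading to one of its preimages. We expect the method to apply to $\lambda$-calculi with further constructors, and more generally to trees whose labels are constrained by their depth.

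\end{document}
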